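\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm A}}
\newtheorem*{thmB}{Theorem \ref{thm B}}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\title{Harmonic $(1,1)$-Forms on Almost Hermitian 4-Manifolds
without Gauduchon Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Holt's result that every compact almost Hermitian
4-manifold satisfies $h^{1,1}_{\db}\in\{b_-,b_-+1\}$ and
$h^{1,1}_{BC}=b_-+1$. The proof uses no Gauduchon metric, no conformal
change and no maximum principle. One integration by parts gives the upper
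bound for both numbers. The only analytic theorems quoted are the Hodge
theorem and the Fredholm alternative.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact connected almost Hermitian manifold $(X,J,\omega)$ carries a
$\db$-Laplacian and a Bott-Chern Laplacian. We write
$$\cH^{p,q}_{\db}\qquad\text{and}\qquad\cH^{p,q}_{BC}$$
for their kernels on $(p,q)$-forms, and $h^{p,q}_{\db}$, $h^{p,q}_{BC}$ for
the dimensions of these kernels. For integrable $J$ they compute Dolbeault
and Bott-Chern cohomology. For general $J$ this interpretation is lost, and
the dimensions may depend on the metric.

In dimension 4 and bidegree $(1,1)$ they are nevertheless controlled by the
topological invariant $b_-$. Holt and Zhang \cite{HZ} found that
$h^{1,1}_{\db}=b_-+1$ for almost K\"ahler metrics. Tardini and Tomassini
\cite{TT} found that $h^{1,1}_{\db}=b_-$ for metrics which are locally, but
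not globally, conformally almost K\"ahler. Holt \cite[Theorem 3.1]{H} then
ruled out every other value.

\begin{thmA}
Every compact connected almost Hermitian 4-manifold satisfies
$b_-\le h^{1,1}_{\db}\le b_-+1$.
\end{thmA}

Piovani and Tomassini \cite{PT} obtained the same bounds for $h^{1,1}_{BC}$,
and Holt \cite[Theorem 4.2]{H} showed that here the upper bound is always
attained.

\begin{thmB}
Every compact connected almost Hermitian 4-manifold satisfies
$h^{1,1}_{BC}=b_-+1$.
\end{thmB}

The existing proofs begin with Gauduchon's theorem \cite{G} that the equation
\begin{equation}\label{scalar}
\partial\db(f\omega)=0
\end{equation}
has an everywhere positive solution. Conformal invariance of the harmonic
spaces then allows one to assume $\partial\db\omega=0$. Next, the strong
maximum principle shows that harmonic $(1,1)$-forms have constant trace. This
is done in \cite{TT} for one Laplacian and in \cite{PT} for the other, and
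the arguments of \cite{H} start from these two results.

Our purpose is to remove these three steps. For an arbitrary metric and
either Laplacian, the trace of a harmonic $(1,1)$-form solves
\eqref{scalar}. We only need to count the solutions, and never need one of
them to be a conformal factor. Pairing the equation with $\tanh f$ shows that
there is at most one up to scale (Lemma \ref{sign}), which gives both upper
bounds. For the Bott-Chern equality any non-zero solution will do, and one
exists because the constants solve the adjoint equation.

The individual ingredients have precedents. The solution space of
\eqref{scalar} is known to be a line by the work of Gauduchon, and the appeal
to the adjoint equation is the first step of his argument. The equation for
the trace is derived, for Gauduchon metrics, in \cite{TT,PT}. Testing against
approximations of the sign function is a standard device for equations in
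divergence form; for a counterpart of Lemma \ref{sign} on Euclidean domains
see Droniou and V\'azquez \cite{DV}. Finally, the use of the Hodge
decomposition in Section \ref{BC sec} is Holt's, applied to $f\omega$ in
place of $\omega$ (compare also \cite[Section 2]{DLZ}). No result from these
papers is assumed below.

\section{Preliminary results}

Throughout, $(X,J,\omega)$ is a compact connected almost Hermitian 4-manifold
without boundary, oriented by $\omega^2$. The spaces $\cA^k$ and $\cA^{p,q}$
consist of smooth complex forms, the Hodge star is $\mathbb{C}$-linear, and
$(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ product and norm. Let $\cH^-$
be the space of closed anti-self-dual 2-forms. We quote two textbook
theorems.

\begin{itemize}
\item \emph{The Hodge theorem} \cite[Chapter 6]{W}. The space $\cA^2$ is the
direct sum of the $d$-harmonic forms, $d\cA^1$ and $d^*\cA^3=*d\cA^1$. In
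particular $\dim\cH^-=b_-$.
\item \emph{The Fredholm alternative} \cite[Chapter III, \S\S5, 7]{LM}. If a
linear differential operator $L$ on $\cA^0$ differs from $d^*d$ by terms of
order at most one, then $L$ and its formal adjoint $L^*$ have kernels of the
same finite dimension.
\end{itemize}

Let $\partial$ and $\db$ be the components of $d$ of bidegree $(1,0)$ and
$(0,1)$. Their formal adjoints are $\partial^*=-*\db*$ and
$\db^*=-*\partial*$, and the Laplacians are
$\Delta_{\db}=\db\db^*+\db^*\db$ and
$$\Delta_{BC}=\partial\db\db^*\partial^*+\db^*\partial^*\partial\db
+\partial^*\db\db^*\partial+\db^*\partial\partial^*\db
+\partial^*\partial+\db^*\db.$$
In each case $(\Delta s,s)$ is a sum of squared norms, so that
\begin{equation}\label{harmonic}
\begin{aligned}
\Delta_{\db}s=0&\iff \db s=0,\quad \partial*s=0,\\
\Delta_{BC}s=0&\iff \db s=0,\quad \partial s=0,\quad \partial\db*s=0.
\end{aligned}
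\end{equation}
In dimension 4, bidegree forces $d=\partial+\db$ on $\cA^{1,1}$, $d=\db$ on
$\cA^{2,1}$ and $d=\partial$ on $\cA^{1,2}$, whether or not $J$ is
integrable. Hence $d^2=0$ gives
\begin{equation}\label{anti}
\partial\db=-\db\partial\qquad\text{on }\cA^{1,1}.
\end{equation}

We also need two pointwise facts. First, $\omega$ is self-dual, and the
$(1,1)$-forms are exactly the sums
$$s=f\omega+\gamma,\qquad f\in\cA^0,\quad\gamma\in\cA^2,\quad
*\gamma=-\gamma.$$
We call $f$ the \emph{trace} of $s$; it is determined by $s+*s=2f\omega$.
Second, every 1-form $a$ satisfies
\begin{equation}\label{star}
*a=i(a^{0,1}-a^{1,0})\wedge\omega.
\end{equation}
Indeed, take an adapted orthonormal coframe with $\omega=e^{12}+e^{34}$. By
linearity, symmetry and conjugation it is enough to check the $(1,0)$-form
$a=e^1+ie^2$, for which both sides equal $e^{234}-ie^{134}$.

By \eqref{star}, wedging with $\omega$ is an isomorphism from 1-forms to
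3-forms, so $d\omega=\theta\wedge\omega$ for a real 1-form $\theta$. Define
$$Lf:=d^*(df+f\theta),\qquad f\in\cA^0.$$
Since $d(f\omega)=(df+f\theta)\wedge\omega$, formula \eqref{star} gives
$*(df+f\theta)=i(\db-\partial)(f\omega)$. Applying $-*d$ and using
\eqref{anti}, we get
\begin{equation}\label{L}
Lf=-2i*\partial\db(f\omega).
\end{equation}
Thus $\ker L$ is the solution space of \eqref{scalar}.

\begin{lem}\label{sign}
If $Lf=0$ and $\int_X f=0$, then $f=0$. Hence $\dim\ker L\le1$.
\end{lem}

\begin{proof}
As $L$ is a real operator, we may take $f$ to be real. Integration by parts
gives
$$0=(Lf,\tanh f)=\big(df+f\theta,\ \sech^2(f)\,df\big),$$
so $\|\sech(f)\,df\|\le\|f\sech(f)\,\theta\|$ by Cauchy-Schwarz. As
$0<\sech\le1$, the left side is at least $\|d\tanh f\|$. The same applies to
the solution $kf$ for every $k\in\mathbb{N}$, and so
$$\|d\tanh(kf)\|\le\|kf\sech(kf)\,\theta\|.$$
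Let $k\to\infty$. The function $t\sech t$ is bounded and vanishes at $0$ and
at $\pm\infty$, so the right side tends to zero by dominated convergence.
Likewise $\tanh(kf)\to\sgn f$ in $L^2$, where $\sgn0=0$. Therefore
$d(\sgn f)=0$ in the sense of distributions. Since $X$ is connected, $\sgn f$
equals a constant $c$ almost everywhere, and
$\int_X|f|=c\int_Xf=0$.
\end{proof}

\section{$\db$-harmonic $(1,1)$-forms}

The passage from harmonic forms to $\ker L$ is the same for the two
Laplacians, so we state it for both.

\begin{prop}\label{trace}
Let $\cH$ be $\cH^{1,1}_{\db}$ or $\cH^{1,1}_{BC}$. The trace defines a
linear map $\cH\to\ker L$ whose kernel is $\cH^-$.
\end{prop}

\begin{proof}
Let $s\in\cH$ have trace $f$. In either case, \eqref{harmonic} and
\eqref{anti} give $\partial\db s=0$ and $\partial\db*s=0$. Adding these we
find $2\partial\db(f\omega)=0$, so $Lf=0$ by \eqref{L}.

The $(1,1)$-forms of trace zero are the 2-forms with $*s=-s$. For these, each
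line of \eqref{harmonic} reduces to $\partial s=\db s=0$, that is, to $ds=0$.
\end{proof}

\begin{thm}\label{thm A}
Every compact connected almost Hermitian 4-manifold satisfies
$b_-\le h^{1,1}_{\db}\le b_-+1$.
\end{thm}

\begin{proof}
The map in Proposition \ref{trace} has a kernel of dimension $b_-$, and has
rank at most one by Lemma \ref{sign}.
\end{proof}

Although it is not needed later, we can also recover Holt's formula
\cite[Theorem 3.4]{H} for the dimension $h^{1,1}_d$ of the space of
$d$-harmonic $(1,1)$-forms.

\begin{cor}
If $f\omega$ is closed for some positive function $f$, then
$h^{1,1}_d=b_-+1$. If not, then $h^{1,1}_d=b_-$.
\end{cor}

\begin{proof}
The form $s=f\omega+\gamma$ satisfies $ds=d*s=0$ exactly when $f\omega$ and
$\gamma$ are closed. So $h^{1,1}_d-b_-$ is the dimension of the space
$\{f\mid df+f\theta=0\}\subseteq\ker L$, which is at most one. If this space
is non-zero, it contains a real $f\ne0$. Along any path $df=-f\theta$ is a
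linear ODE, so $f$ has no zeros, and one of $\pm f$ is positive.
\end{proof}

\section{Bott-Chern harmonic $(1,1)$-forms}\label{BC sec}

In the Bott-Chern case every element of $\ker L$ occurs as a trace, and this
determines the dimension.

\begin{thm}\label{thm B}
Every compact connected almost Hermitian 4-manifold satisfies
$h^{1,1}_{BC}=b_-+1$.
\end{thm}

\begin{proof}
By Proposition \ref{trace} and Lemma \ref{sign}, it suffices to find one
element of $\cH^{1,1}_{BC}$ whose trace is not identically zero.

We have $L^*1=0$, because $(Lu,1)=(du+u\theta,d1)=0$ for all $u$. The
Fredholm alternative therefore provides $f\ne0$ with $Lf=0$. By the Hodge
theorem we can write $f\omega=z+*d\beta$ with $z$ closed and
$\beta\in\cA^1$. Put
$$s:=z+d\beta=f\omega+(d\beta-*d\beta).$$
The term in brackets is anti-self-dual, so $s$ is a $(1,1)$-form with trace
$f$. It is closed, so $\partial s=\db s=0$. Finally, by \eqref{L},
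$$\partial\db*s=\partial\db(2f\omega-s)=2\partial\db(f\omega)=0.$$
Hence $s\in\cH^{1,1}_{BC}$ by \eqref{harmonic}.
\end{proof}

\end{document}
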